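\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\textbf{Radius and Diameter of CAT(1) Spaces\\ of Finite Dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The radius $\rad X=\inf_x\sup_y d(x,y)$ of a metric space $X$ never exceeds
its diameter. For a complete CAT(1) space of finite dimension and radius less
than $\pi$ the inequality is strict, unless the space is a point. To measure
the difference, put
\[ \eps(r,n)=\inf\left(\frac{\diam X}{\rad X}-1\right), \]
where $X$ runs over the complete CAT(1) spaces with at least two points,
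dimension at most $n$ and radius at most $r$. Balser and Lytchak proved that
$\eps(r,n)>0$ for all $r<\pi$ (\cite{BL}, Theorem 1.3). Their proof uses
ultralimits and gives no value. For $r<\pi/2$ a lower bound independent of $n$
follows from the version of Jung's theorem due to Lang and Schroeder
\cite{LS}. For $\pi/2\le r<\pi$ there is no such bound, and Balser and Lytchak
ask what the optimal constant is in this range and what the spaces with the
smallest ratio look like (\cite{BL}, Remark 1.1).

At $r=\pi/2$ two answers suggest themselves. Jung's theorem together with
Helly's theorem gives a lower bound of order $n^{-1}$. The spherical simplex
with all edges of length $\pi/2$ gives an upper bound of order $n^{-1/2}$. Our
main result says that the true order lies strictly between the two.

\begin{teo}\label{main}
The constant $\eps(\pi/2,n)$ has order of magnitude $n^{-2/3}$. More
precisely,
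\[ 0.4\,(n+1)^{-2/3}\ \le\ \eps(\pi/2,n)\ \le\ 1.52\,n^{-2/3}, \]
the first inequality for all $n\ge1$ and the second for all large $n$.
\end{teo}

Fujiwara, Nagano and Shioya showed that a complete CAT(1) space of finite
dimension and diameter at most $\pi/2$ has radius less than $\pi/2$
(\cite{FNS}, Theorem 1.7). Such a space has a unique circumcentre, which is
fixed by all isometries. We determine, up to a constant factor, how far the
hypothesis on the diameter can be relaxed.

\begin{cor}\label{thresh}
Let $X$ be a complete {\rm CAT(1)} space of dimension at most $n$. If
$\diam X<\pi/2+(2n+2)^{-2/3}$, then $\rad X<\pi/2$. For all large $n$ there is
a compact {\rm CAT(1)} space of dimension $n$ and radius $\pi/2$ whose
diameter is less than $\pi/2+2.4\,n^{-2/3}$.
\end{cor}

Beyond $\pi/2$ we obtain explicit polynomial bounds.

\begin{teo}\label{beyond}
For $\pi/2\le r<\pi$ and $n\ge1$ we have
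\[ \frac{\cos^2(r/2)}{32\,\lceil\sqrt{n+1}\,\rceil^{3}}\ \le\ \eps(r,n)\ \le\ \eps(\pi/2,n). \]
If only compact spaces are admitted, then
$\cos^2(r/2)/\bigl(114\,(n+1)\lceil\log_2(n+1)\rceil\bigr)$ is also a lower
bound.
\end{teo}

Thus the question of Balser and Lytchak is answered only in part. We find the
order of magnitude at $r=\pi/2$ and spaces which realize it, but not the exact
constant. For $r>\pi/2$ our upper and lower bounds have different exponents.

\bigskip

Section 2 collects the tools, all of which are standard, and reduces upper
bounds for the radius to a statement about $n+1$ weighted points. In Section 3
we prove the lower bound of Theorem \ref{main}. Instead of the barycentre of
all $n+1$ points, as in Jung's theorem, we take the barycentre of about
$n^{2/3}$ of the heaviest ones. In Section 4 we construct the examples, by
gluing $n$ spherical simplices along a common subsimplex. Section 5 contains
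the proof of Theorem \ref{beyond}.

\section{The cone over a CAT(1) space}

All CAT(1) spaces are assumed to be complete. {\it Dimension} means the
geometric dimension of Kleiner. By \cite{K}, Theorem A, it is the supremum of
the covering dimensions of the compact subsets. Multiplying the metric by a
constant $\ge1$ preserves the CAT(1) condition, the dimension and the ratio of
diameter to radius. We refer to this as {\it rescaling}.

Throughout, $X$ is a CAT(1) space of dimension at most $n\ge1$, and
\[ N=n+1,\qquad R=\rad X,\qquad D=\diam X. \]
In this section we assume $D<\pi$. Then geodesics in $X$ are unique and depend
continuously on their endpoints. Hence {\it Helly's theorem} holds: finitely
many closed convex subsets of $X$ have a common point if any $N$ of them do
(\cite{I}, see also \cite{K}).

\bigskip

Let $Y$ be the Euclidean cone over $X$. Its points are written $tx$ with
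$t\ge0$ and $x\in X$, and we identify $x$ with $1x$. Put
\[ |tx|=t,\qquad \ip{tx}{t'x'}=tt'\cos d(x,x'). \]
The metric of $Y$ is given by $d_Y(y,z)^2=|y|^2+|z|^2-2\ip{y}{z}$. By
Berestovskii's theorem $Y$ is a complete CAT(0) space (\cite{BH}, II.3.14),
and the geodesics of $X$ are radial projections of geodesics of $Y$. The
function $|\cdot|$ is convex. For $q\in X$ the continuous function
\[ y\longmapsto\ip{q}{y}=\lim_{t\to\infty}\bigl(t-d_Y(y,tq)\bigr) \]
is concave, being a limit of concave functions.

By {\it weights} we mean finitely many nonnegative numbers with sum 1. The
{\it barycentre} of points $y_i\in Y$ with weights $w_i$ is the unique point
$b$ minimizing $\sum w_i\,d_Y(\cdot,y_i)^2$. The minimum $V$ is called the
{\it variance}.

\begin{lema}\label{bar}
{\rm (a)} $\sum w_i\,d_Y(z,y_i)^2\ge V+d_Y(z,b)^2$ for all $z\in Y$.\\
{\rm (b)} $f(b)\ge\sum w_if(y_i)$ for every continuous concave function $f$.
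In particular $b$ lies in every closed ball containing the $y_i$.\\
{\rm (c)} The point $b$ depends continuously on the weights.\\
{\rm (d)} $\sum w_i\ip{y_i}{b}=|b|^2$ and $V=\sum w_i|y_i|^2-|b|^2$.
\end{lema}

\textsc{Proof:} Assertions (a), (b) and (c) hold in every complete CAT(0)
space, see \cite{S}, Proposition 4.4 and Theorems 6.2 and 6.3. For (d) note
that
\[ \sum w_i\,d_Y(tb,y_i)^2=t^2|b|^2-2t\sum w_i\ip{y_i}{b}+\sum w_i|y_i|^2 \]
is minimal at $t=1$. \qed

\begin{lema}\label{crit}
Let $p\in X$, $a\ge0$ and $\gamma>0$. For $q\in X$ and $y\in Y$ put
\[ g_q(y)=\ip{q}{y}+a\ip{p}{y}. \]
Suppose that for all $q_1,\dots,q_N\in X$ and all weights $\nu_1,\dots,\nu_N$
there is an $x\in X$ with $\sum\nu_i\,g_{q_i}(x)\ge\gamma$. Then
$\cos R\ge\gamma-a$.
\end{lema}

\textsc{Proof:} Fix $0<\gamma'<\gamma$ and consider the closed sets
\[ K_q=\{x\in X: g_q(x)\ge\gamma'\},\qquad
   L_q=\{y\in Y: |y|\le1,\ g_q(y)\ge\gamma'\}. \]
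The functions $g_q$ and $g_q-\gamma'|\cdot|$ are concave and positively
homogeneous. So $K_q$ and $L_q$ are convex, and $y\in L_q$ implies $y\ne0$ and
$y/|y|\in K_q$.

Given $q_1,\dots,q_N$, let $Z$ be the set of all $z\in\mathbb R^N$ for which
some $y$ with $|y|\le1$ satisfies $z_i\le g_{q_i}(y)$ for all $i$. This set is
convex. If it were disjoint from the open set
$\{z: z_i>\gamma' \mbox{ for all } i\}$, a separating hyperplane would give
weights $\nu_i$ with $\sum\nu_iz_i\le\gamma'$ on $Z$, contrary to the
hypothesis. Hence any $N$ of the sets $K_q$ meet.

By Helly's theorem the set $L_F=\bigcap_{q\in F}L_q$ is nonempty for every
finite $F\subset X$. Let $y_F$ be its point of least norm. For $F\subset F'$
the CAT(0) inequality gives
\[ d_Y(y_F,y_{F'})^2\le|y_{F'}|^2-|y_F|^2. \]
Since the norms are bounded, the $y_F$ form a Cauchy net. Its limit $y$ lies in
every $L_q$. The point $x=y/|y|$ satisfies $\cos d(x,q)\ge\gamma'-a$ for all
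$q\in X$. Letting $\gamma'$ tend to $\gamma$ we obtain the assertion. \qed

\section{Spaces of radius at most $\pi/2$}

\begin{prop}\label{heavy}
Suppose $\pi/2\le D<\pi$ and put $\kappa=-\cos D$. Let $m$ be an integer with
$1\le m\le N$ and $(m-1)\kappa<1$. Then
\[ \max(\cos R,0)+\kappa\ \ge\ \frac1N\sqrt{m\bigl(1-(m-1)\kappa\bigr)}. \]
\end{prop}

\textsc{Proof:} Put $\gamma=\frac1N\sqrt{m(1-(m-1)\kappa)}-\kappa$. We may
assume $\gamma>0$, and it suffices to check the hypothesis of Lemma \ref{crit}
with $a=0$.

Let $q_1,\dots,q_N\in X$ have weights $\nu_1\ge\dots\ge\nu_N$. Then
\[ W:=\nu_1+\dots+\nu_m\ge m/N. \]
Let $b$ be the barycentre of $q_1,\dots,q_m$ with the weights $w_i=\nu_i/W$.
Any two points of $X$ satisfy $\ip{x}{x'}\ge-\kappa$. So Lemma \ref{bar} (d)
and (b) give
\[ |b|^2=\sum_{i\le m}w_i\ip{q_i}{b}\ \ge\sum_{i,j\le m}w_iw_j\ip{q_i}{q_j}
   \ \ge\ (1+\kappa)\sum_{i\le m}w_i^2-\kappa\ \ge\ \frac{1-(m-1)\kappa}{m}. \]
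In particular $b\ne0$. For $x=b/|b|$ we obtain
\[ \sum_{i=1}^N\nu_i\ip{q_i}{x}\ \ge\ W|b|-(1-W)\kappa\ \ge\ \gamma, \]
as required. \qed

\bigskip

For $\kappa=0$ and $m=N$ this is the inequality $\cos R\ge1/\sqrt N$, which
also follows from \cite{LS} and Helly's theorem. It is an equality for the
spherical $n$-simplex with edges of length $\pi/2$. The choice $m=N$ gives
nothing once $\kappa\ge1/n$, but a smaller $m$ still does.

\begin{cor}\label{gap}
If $D\ge\pi/2$, then $D-\min(R,\pi/2)\ge(2N)^{-2/3}$.
\end{cor}

\textsc{Proof:} Put $\delta=(2N)^{-2/3}$. We may assume $D<\pi$. Since the
cosine is 1-Lipschitz,
\[ D-\min(R,\pi/2)\ \ge\ \max(\cos R,0)+\kappa. \]
So we may also assume $\kappa<\delta$. Take $m=\lceil1/(2\delta)\rceil$. Then
$m\le N$, because $1/(2\delta)=N(2N)^{-1/3}$, and $(m-1)\kappa<1/2$.
Proposition \ref{heavy} yields
\[ \max(\cos R,0)+\kappa\ \ge\ \frac1N\sqrt{\frac m2}\ \ge\
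   \frac{1}{2N\sqrt\delta}=\delta, \]
which proves the assertion. \qed

\bigskip

The first assertion of Corollary \ref{thresh} follows at once, since
$R\ge\pi/2$ implies $D\ge\pi/2$.

To obtain the lower bound of Theorem \ref{main}, let $0<R\le\pi/2$. If
$D<\pi/2$, rescale $X$ to have diameter $\pi/2$. Its radius is then still at
most $\pi/2$. In either case Corollary \ref{gap} applies and gives
\[ \frac DR-1\ \ge\ \frac2\pi\,(2N)^{-2/3}\ >\ 0.4\,N^{-2/3}. \]

\section{A simplex with horns}

Let $n\ge2$ and let $e_0,\dots,e_n$ be the standard basis of
$\mathbb R^{n+1}$. The unit vectors with nonnegative coordinates form a
spherical simplex $\Delta$ of diameter $\pi/2$. Its radius falls short of
$\pi/2$ by about $n^{-1/2}$, because it contains points all of whose
coordinates are of that size. We construct a space which contains the vertices
of $\Delta$ but none of these points.

For $h>0$ and $k=1,\dots,n$ put
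\[ P=\Bigl\{x\in\Delta:\ h\sum_{i\ge1}x_i\le x_0\Bigr\},\qquad
   P_k=\Bigl\{x\in\Delta:\ h\sum_{i\ge1,\ i\ne k}x_i\le x_0\Bigr\}. \]
The set $P$ is the spherical simplex spanned by $e_0$ and the directions of
the vectors $e_i+he_0$, $i\ge1$. The simplex $P_k$ contains $P$, and arises
from it by replacing the $k$-th vertex by $e_k$.

Let $X_h$ be the space obtained from disjoint copies of $P_1,\dots,P_n$ by
identifying their subsets $P$. Each $P_k$ keeps its spherical metric $d_S$, and
\[ d(x,y)=\min_{z\in P}\bigl(d_S(x,z)+d_S(z,y)\bigr)
   \quad\mbox{for } x\in P_k,\ y\in P_l,\ k\ne l. \]
Since $P$ is closed and convex in each $P_k$, Reshetnyak's gluing theorem
(\cite{BH}, II.11.1 and II.11.3) shows that $X_h$ is a CAT(1) space. It is a
compact polyhedron of dimension $n$.

\begin{prop}\label{horns}
{\rm (a)} $0\le\cos(\rad X_h)\le\dfrac{1}{h(n-1)}$.\\
{\rm (b)} $\diam X_h\le\pi$ and $\cos(\diam X_h)\ge-2h^2$.
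\end{prop}

\textsc{Proof:} (a) The point $e_0\in P$ is within $\pi/2$ of all points. So
the radius is at most $\pi/2$ and the diameter is at most $\pi$. For
$x\in P_k$ we have $h\sum_{i\ge1,\,i\ne k}x_i\le1$. Hence there is an index
$l\ge1$ with $x_l\le1/(h(n-1))$. The vertex $e_l\in P_l$ satisfies
$d(x,e_l)\ge d_S(x,e_l)=\arccos x_l$, and (a) follows.

(b) Two points of the same $P_k$ are at distance at most $\pi/2$. So let
$x\in P_k$ and $y\in P_l$ with $k\ne l$, and consider the vectors
\[ w=x+y,\qquad z=w+h(x_k+y_l)\,e_0. \]
Adding the inequalities which define $P_k$ and $P_l$, we get
\[ h\sum_{i\ge1}z_i\ \le\ x_0+hx_k+y_0+hy_l=z_0. \]
Thus $\hat z=z/|z|$ lies in $P$. Since $x_k+y_l\le w_k+w_l\le\sqrt2\,|w|$, the
angle $\theta$ between $w$ and $z$ satisfies
\[ \sin\theta\le|z-w|/|w|\le\sqrt2\,h. \]
The numbers $\theta$, $\alpha=d_S(x,\hat z)$ and $\beta=d_S(y,\hat z)$ lie in
$[0,\pi/2]$, where the cosine is concave and nonnegative. Moreover
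$|w|\ge\sqrt2$. Hence
\[ \cos\frac{\alpha+\beta}2\ \ge\ \frac{\cos\alpha+\cos\beta}2
   =\frac{|w|\cos\theta}2\ \ge\ \frac{\cos\theta}{\sqrt2}. \]
This gives $\cos(\alpha+\beta)\ge-\sin^2\theta\ge-2h^2$. As
$d(x,y)\le\alpha+\beta\le\pi$, we obtain (b). \qed

\bigskip

\textsc{Proof of Theorem \ref{main} and Corollary \ref{thresh}:} Only the
upper bounds remain. Choose $h=(4(n-1))^{-1/3}$, so that $1/(h(n-1))=4h^2$.
For large $n$ Proposition \ref{horns} gives
\[ \frac\pi2-\arcsin(4h^2)\ \le\ \rad X_h\ \le\ \frac\pi2,\qquad
   \diam X_h\ \le\ \frac\pi2+\arcsin(2h^2). \]
Therefore, as $n\to\infty$,
\[ \frac{\diam X_h}{\rad X_h}-1\ \le\
   \frac2\pi\bigl(6\cdot4^{-2/3}+o(1)\bigr)\,n^{-2/3}. \]
Now $6\cdot4^{-2/3}=2.381\ldots$ and
$\frac2\pi\cdot6\cdot4^{-2/3}=1.515\ldots$ This proves the theorem. Rescaling
$X_h$ to have radius exactly $\pi/2$ proves the corollary. \qed

\bigskip

In particular, for large $n$ the simplex $\Delta$ does not have the smallest
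ratio among the spaces of radius at most $\pi/2$.

\section{Radii between $\pi/2$ and $\pi$}

Balls of radius greater than $\pi/2$ need not be convex, so we look for a
centre close to a fixed point $p\in X$. Assume $\pi/2\le D<\pi$ and put
\[ \kappa=-\cos D,\qquad \sigma=\sin D,\qquad
   \mu_q(y)=\ip{q}{y}+\kappa|y|\quad(q\in X,\ y\in Y). \]
The functions $\mu_q$ are nonnegative and positively homogeneous. Given
$0<s<\pi/2$, let $q'$ denote the point of the geodesic from $p$ to $q$ at
distance $\min(s,d(p,q))$ from $p$. Then $d(p,q')\le s$ and $d(q',q)\le D-s$.

\begin{lema}\label{margin}
For all $q,x\in X$,
\[ \mu_q(q')\ge\sigma\sin s\qquad\mbox{and}\qquad
   \mu_q(x)\ge\frac{\sigma}{\sin s}\bigl(\ip{q'}{x}-\cos s\bigr). \]
\end{lema}

\textsc{Proof:} Put $u=s-d(q',x)$. If $u<0$, the second inequality is trivial.
If $u\ge0$, then $d(x,q)\le D-u$, so that
\[ \mu_q(x)\ \ge\ \kappa(1-\cos u)+\sigma\sin u\ \ge\ \sigma\sin u. \]
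For $x=q'$ this is the first inequality. The second follows from
$\cos(s-u)-\cos s\le\sin s\sin u$. \qed

\begin{prop}\label{general}
With $m=\lceil\sqrt N\,\rceil$ we have $\cos R+\kappa\ge\sigma^2/(10m^3)$.
\end{prop}

\textsc{Proof:} Choose $s$ with $\sin s=\sigma/(2m)$. We check the hypothesis
of Lemma \ref{crit} with $a=\kappa$. Let $q_1,\dots,q_N$ have weights
$\nu_1\ge\dots\ge\nu_N$. Define $W$ and $w_1,\dots,w_m$ as in the proof of
Proposition \ref{heavy}. Then $W\ge m/N\ge1/m$.

Let $b$ be the barycentre of $q_1',\dots,q_m'$ with the weights $w_i$. By Lemma
\ref{bar} (b), $\cos s\le\ip{p}{b}\le|b|\le1$. Put
\[ x=b/|b|,\qquad \eta=1-\ip{p}{x},\qquad M=\sum_{i\le m}w_i\,\mu_{q_i}(x). \]
We estimate $M$ in two ways. By Lemma \ref{bar} (b) and the first inequality of
Lemma \ref{margin},
\begin{align*}
M\ \ge\ \sum_{i\le m}w_i\,\mu_{q_i}(b)
 &\ \ge\ \sum_{i,j\le m}w_iw_j\,\mu_{q_i}(q_j')-\kappa(1-|b|)\\
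 &\ \ge\ \frac{\sigma\sin s}{m}-\sin^2s\ =\ \frac{\sigma^2}{4m^2}.
\end{align*}
Next, $\sum w_i\ip{q_i'}{x}=|b|$ by Lemma \ref{bar} (d), and
$|b|(1-\eta)\ge\cos s$ implies $|b|-\cos s\ge\eta\cos s$. So the second
inequality of Lemma \ref{margin} gives
\[ M\ \ge\ 2m\eta\cos s\ \ge\ \sqrt3\,m\eta. \]
Combining the two estimates we get
\[ \sum_{i=1}^N\nu_i\,g_{q_i}(x)=\sum_{i=1}^N\nu_i\,\mu_{q_i}(x)-\kappa\eta
   \ \ge\ \frac Mm-\frac{M}{\sqrt3\,m}\ \ge\ \frac{\sigma^2}{10m^3}, \]
as required. \qed

\bigskip

For compact spaces one can do better by averaging in pairs and replacing
Helly's theorem by Brouwer's. Arguments of this kind with the covering
dimension go back to Schroeder (\cite{BGS}, Appendix 3) and are also used in
\cite{FNS}.

\begin{prop}\label{compact}
If $X$ is compact and $J=\lceil\log_2N\rceil$, then
$\cos R+\kappa\ge\sigma^2/(36JN)$.
\end{prop}

\textsc{Proof:} Choose $s$ with $t:=\sin s=\sigma/(18J)$. All points $q'$ lie
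in the closed ball $B\subset Y$ of radius $t$ about $(\cos s)p$, and
$|y|\ge1/2$ on $B$. Consider weighted points $y_i\in B$ with barycentre $b$ and
variance $V$. By Lemma \ref{bar} (d),
$\sum w_i|y_i|\le(|b|^2+V)^{1/2}\le|b|+V$. Together with Lemma \ref{bar} (b)
this gives
\begin{equation}\label{loss}
\mu_q(b)\ \ge\ \sum w_i\,\mu_q(y_i)-V.
\end{equation}

{\it Step 1: an averaging map.} Let $Q\subset X$ be finite and let
$\nu=(\nu_q)_{q\in Q}$ be weights. Define random points $Z_j\in B$ as follows.
The point $Z_0$ is $q'$, where the {\it label} $q$ has law $\nu$. The point
$Z_{j+1}$ is the midpoint in $Y$ of two independent copies $Z_j$ and
$\tilde Z_j$. Thus $Z_j$ is a function of $2^j$ independent labels. By
convexity of the metric, changing one label moves $Z_j$ by at most $2t/2^j$.

Let $b_j$ and $V_j$ be the barycentre and the variance of the law of $Z_j$.
Clearly $V_0\le t^2$. Lemma \ref{bar} (a) gives
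$\E\,d_Y(Z_j,\tilde Z_j)^2\ge2V_j$. So the CAT(0) inequality yields
\[ V_{j+1}\ \le\ \E\,d_Y(Z_{j+1},b_j)^2\ \le\
   V_j-\tfrac14\E\,d_Y(Z_j,\tilde Z_j)^2\ \le\ \tfrac12V_j. \]
Hence $V_j\le t^2/2^j$. The law of $Z_J$ is carried by a finite set independent
of $\nu$, with weights which are polynomials in $\nu$. By Lemma \ref{bar} (c)
the point $x(\nu)=b_J/|b_J|$ of $X$ depends continuously on $\nu$.

{\it Step 2: we claim that}
\begin{equation}\label{key}
\nu_q\ge1/N\quad\mbox{implies}\quad \mu_q(x(\nu))\ge\frac{\sigma^2}{36JN}.
\end{equation}
Let $A_j$ be the event that $q$ occurs among the labels of $Z_j$, and put
$c_j=\E[\mu_q(Z_j)\mathbf 1_{A_j}]$. Lemma \ref{margin} gives
$c_0\ge\nu_q\sigma t$. Conditionally on a specified label of $Z_{j+1}$ being
$q$, the $L^2$ norm of $d_Y(Z_j,\tilde Z_j)$ is at most
$2\sqrt{V_j}+2t/2^j\le4t/2^{j/2}$. Summing over the $2^{j+1}$ labels we obtain
\[ \E\bigl[d_Y(Z_j,\tilde Z_j)^2\,\mathbf 1_{A_{j+1}}\bigr]\le32\,\nu_qt^2. \]
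Now apply (\ref{loss}) to the two points $Z_j,\tilde Z_j$ with equal weights.
Their variance is $d_Y(Z_j,\tilde Z_j)^2/4$. Since $\mu_q\ge0$, we get
$c_{j+1}\ge c_j-8\nu_qt^2$. Finally $|b_J|\le1$, and (\ref{loss}) applied to
the law of $Z_J$ gives
\[ \mu_q(x(\nu))\ \ge\ \mu_q(b_J)\ \ge\ c_J-V_J\ \ge\
   \frac{\sigma t-8Jt^2}{N}-\frac{t^2}{N}\ \ge\ \frac{\sigma t-9Jt^2}{N}. \]
The right hand side equals $\sigma^2/(36JN)$, which proves (\ref{key}).

{\it Step 3: a fixed point.} Let $0<R'<R$. The open sets
$U_q=\{x: d(x,q)>R'\}$, $q\in X$, cover $X$. Choose a finite subcover, indexed
by $Q$. The covering dimension of $X$ is at most $n$. So there is a partition
of unity $\varphi=(\varphi_q)_{q\in Q}$ subordinate to this subcover with at
most $N$ nonzero terms at each point. By Brouwer's theorem there are weights
$\nu$ with $\nu=\varphi(x(\nu))$. Some $q$ has $\nu_q\ge1/N$, and for this $q$
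the point $x(\nu)$ lies in $U_q$. By (\ref{key}),
\[ \cos R'+\kappa\ >\ \mu_q(x(\nu))\ \ge\ \frac{\sigma^2}{36JN}. \]
Letting $R'$ tend to $R$ completes the proof. \qed

\bigskip

\textsc{Proof of Theorem \ref{beyond}:} The upper bound is clear from the
definition of $\eps(r,n)$. For the lower bounds let $0<R\le r$. As in Section 3
we may assume $D\ge\pi/2$ after rescaling.

If $D\ge(r+\pi)/2$, then $D-R\ge(\pi-r)/2\ge\cos(r/2)$, which is more than is
needed. Otherwise $\sigma\ge\cos(r/2)$ and $D-R\ge\cos R+\kappa$. So
Proposition \ref{general} gives
\[ D-R\ \ge\ \frac{\cos^2(r/2)}{10\,\lceil\sqrt N\,\rceil^3}, \]
and for compact $X$ Proposition \ref{compact} gives
\[ D-R\ \ge\ \frac{\cos^2(r/2)}{36\,N\lceil\log_2N\rceil}. \]
It remains to divide by $R<\pi$. \qed

\begin{thebibliography}{9}

\bibitem{BGS} W. Ballmann, M. Gromov, V. Schroeder: {\it Manifolds of
Nonpositive Curvature.} Progress in Mathematics 61, Birkh\"auser (1985).

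\bibitem{BL} A. Balser, A. Lytchak: {\it Centers of convex subsets of
buildings.} Ann. Global Anal. Geom. 28 (2005), 201--209. arXiv:math/0410440.

\bibitem{BH} M. Bridson, A. Haefliger: {\it Metric Spaces of Non-Positive
Curvature.} Grundlehren 319, Springer (1999).

\bibitem{FNS} K. Fujiwara, K. Nagano, T. Shioya: {\it Fixed point sets of
parabolic isometries of CAT(0)-spaces.} Comment. Math. Helv. 81 (2006),
305--335.

\bibitem{I} S. Ivanov: {\it On Helly's theorem in geodesic spaces.} Electron.
Res. Announc. Math. Sci. 21 (2014), 109--112.

\bibitem{K} B. Kleiner: {\it The local structure of length spaces with
curvature bounded above.} Math. Z. 231 (1999), 409--456.

\bibitem{LS} U. Lang, V. Schroeder: {\it Jung's theorem for Alexandrov spaces
of curvature bounded above.} Ann. Global Anal. Geom. 15 (1997), 263--275.

\bibitem{S} K.-T. Sturm: {\it Probability measures on metric spaces of
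nonpositive curvature.} Contemp. Math. 338 (2003), 357--390.

\end{thebibliography}

\end{document}
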